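\documentclass[12pt]{article}

\usepackage[a4paper]{geometry}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{remarks}[theorem]{Remarks}

\numberwithin{equation}{section}

\newcommand{\e}{\mathrm e}
\newcommand{\ii}{\mathrm i}
\newcommand{\dd}{\mathrm d}
\DeclareMathOperator{\Ai}{Ai}
\DeclareMathOperator{\dist}{dist}

\title{Sharp loss in the Strichartz estimates for the anharmonic oscillator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\allowdisplaybreaks
\maketitle

\begin{abstract}
We determine the critical loss of derivatives in the local-in-time Strichartz estimates
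for the operator $-\partial_x^2+|x|^m$ on the line, for every $m>2$ and every admissible pair.
The exponent due to Yajima--Zhang (2004) is optimal if and only if $m\le 4$.
For $m>4$ we prove the estimates with a smaller exponent, and show that it cannot be lowered.
The upper bounds rest on a weighted decoupling inequality which follows wave packets
over many periods of the classical flow.
The lower bounds come from packets which repeatedly focus at a turning point.
\end{abstract}

\tableofcontents

\section{Settings and results}

\subsection{Introduction}

Consider on $\mathbb R_t\times\mathbb R_x$ the Schr\"odinger equation
\[
\ii\partial_tu=Hu,\quad u(0,\cdot)=u_0,\qquad H=-\partial_x^2+V(x),
\]
with a \textit{superquadratic} potential, $V(x)\sim|x|^m$ for some $m>2$.
A pair $(p,q)$ is called \textit{admissible} if $4\le p\le\infty$ and $2/p+1/q=1/2$.
We ask for which $\gamma$ the Strichartz estimate
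\begin{equation}
\|\e^{-\ii tH}u_0\|_{L^p([-1,1];L^q(\mathbb R))}\le C\|\langle H\rangle^\gamma u_0\|_{L^2(\mathbb R)}
\label{str}
\end{equation}
holds, where $\langle\cdot\rangle=(1+|\cdot|^2)^{1/2}$.

A classical particle of energy $\Lambda$ makes about $T=\Lambda^{1/2-1/m}$ oscillations in unit time.
During one oscillation the solution disperses like a free one.
By adding up $T$ such contributions Yajima--Zhang~\cite{YZ2} proved \eqref{str},
in any dimension, for $\gamma>\frac1p(\frac12-\frac1m)$.
Mizutani~\cite{M} refined their theorem and extended it to variable coefficients, with the same exponent.
To our knowledge it has remained undecided whether this exponent is the right one
for the basic example $V(x)=|x|^m$, even on the line.
We settle the problem on the line.

Our first main result lowers the exponent for every $m>4$ and every $p<\infty$.
Since the period depends on the energy, a wave packet slowly spreads along its orbit,
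and the $T$ contributions cannot all be large.
To use this we have to follow the solution far beyond the Ehrenfest time,
and through the caustics at the turning points.

Our second main result shows that the new exponent is optimal for $m>4$,
and that the exponent of Yajima--Zhang is optimal for $m\le4$.
The obstruction is a packet which focuses each time it reaches a turning point.
It can do so about $\Lambda^{(m+2)/(6m)}$ times before it spreads,
and this number is smaller than $T$ exactly when $m>4$.

The main input for the upper bounds is the decoupling theorem of Bourgain--Demeter~\cite{BD}.
We iterate it to obtain a weighted form of the \textit{refined decoupling} of
Guth--Iosevich--Ou--Wang~\cite{GIOW}, see also Guth--Maldague--Wang~\cite{GMW}.
Approximating a variable phase by a parabola at each step goes back to
Pramanik--Seeger~\cite{PS} and Beltran--Hickman--Sogge~\cite{BHS}, see also Iosevich--Liu--Xi~\cite{ILX}.
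In our problem the curvature has two sources.
Within a period it comes from the space variable.
Over many periods it comes from the eigenvalues,
and there we unfold the time into two variables, much as in Fu--Guth--Maldague~\cite{FGM}.
For the pair $(4,\infty)$ we combine this with the broad--narrow argument of Bourgain--Guth~\cite{BG},
as Du--Guth--Li~\cite{DG} did for the Schr\"odinger maximal function.

We close with some related work.
For potentials of at most quadratic growth \eqref{str} holds with $\gamma=0$,
by Fujiwara's parametrix~\cite{F} and the duality argument, see Keel--Tao~\cite{KT}.
For convex superquadratic potentials on the line Yajima~\cite{Y} showed that the fundamental solution is nowhere $C^1$.
Smoothing effects nevertheless survive, see Yajima--Zhang~\cite{YZ1,YZ2} and Robbiano--Zuily~\cite{RZ}.
On compact manifolds the counterpart of the Yajima--Zhang theorem is due to Burq--G\'erard--Tzvetkov~\cite{BGT},
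while better estimates hold on tori, see Bourgain~\cite{B} and \cite{BD}.
Losses caused by Airy-type caustics are also familiar from convex domains, see Ivanovici~\cite{I}.

\subsection{Assumptions}

\begin{assumption}\label{ass}
There exist $m>2$ and a real-valued bounded Lipschitz function $W$ on $\mathbb R$ such that $V(x)=|x|^m+W(x)$.
\end{assumption}

We will use the following special case of the Yajima--Zhang theorem, and only for $m\le4$.

\begin{theorem}[\cite{YZ2}]\label{yz}
Let $m>2$, and let $V\in C^\infty(\mathbb R;\mathbb R)$ equal $|x|^m$ for large $|x|$.
Then \eqref{str} holds for any admissible $(p,q)$ and any $\gamma>\frac1p(\frac12-\frac1m)$.
\end{theorem}

For $m>2$ and $4\le p\le\infty$ we define, with $a_+=\max\{a,0\}$,
\[
\gamma_m(p)=\frac1p\Bigl(\frac12-\frac1m-\min\Bigl\{1,\frac{p-2}4\Bigr\}\frac{(m-4)_+}{3m}\Bigr).
\]
For $m\le4$ this is the exponent of Theorem~\ref{yz}.
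For $m>4$ it is the piecewise affine function of $1/p$ with the vertices
\begin{equation}
\gamma_m(\infty)=0,\quad \gamma_m(6)=\frac{m+2}{36m},\quad \gamma_m(4)=\frac{m-1}{12m}.
\label{vert}
\end{equation}

\subsection{The first main result}

\begin{theorem}\label{main1}
Suppose Assumption~\ref{ass} with $m>4$.
Then \eqref{str} holds for any admissible $(p,q)$ and any $\gamma>\gamma_m(p)$.
\end{theorem}

\begin{remark}
As $m\to\infty$, the exponents for $p=6$ and $p=4$ tend to $1/36$ and $1/12$,
whereas those of Theorem~\ref{yz} tend to $1/12$ and $1/8$.
\end{remark}

Theorem~\ref{main1} is proved in Section~\ref{sec3}, after the preparations in Section~\ref{sec2}.

\subsection{The second main result}

\begin{theorem}\label{main2}
Suppose Assumption~\ref{ass}.
Then \eqref{str} fails for any admissible $(p,q)$ and any $\gamma<\gamma_m(p)$.
\end{theorem}

Theorem~\ref{main2} is proved in Section~\ref{sec4}. Together, the theorems answer our question.

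\begin{corollary}\label{cor}
Suppose Assumption~\ref{ass}, and let $(p,q)$ be admissible.
Then the infimum of all $\gamma$ for which \eqref{str} holds is $\gamma_m(p)$.
In particular, for $p<\infty$ the exponent $\frac1p(\frac12-\frac1m)$ is optimal if and only if $m\le4$.
\end{corollary}

\begin{proof}
Combine Theorems~\ref{yz}, \ref{main1} and \ref{main2} with Lemma~\ref{pert} below.
\end{proof}

\begin{remarks}
\begin{enumerate}
\item
We do not decide whether \eqref{str} holds at $\gamma=\gamma_m(p)$ itself.
\item
By taking tensor products, the Yajima--Zhang exponent is also optimal for the potential $x_1^4+\dots+x_d^4$ in any dimension,
see Remark~\ref{tensor}. We prove no new upper bound for $d\ge2$.
\end{enumerate}
\end{remarks}

\section{Eigenfunctions in the high-energy regime}\label{sec2}

Here we turn the solution into an explicit sum of Airy functions.
Section~\ref{sec21} removes the perturbation $W$, and Section~\ref{sec22} rescales the eigenfunctions.

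We write $A\lesssim B$ for $A\le CB$, and $A\asymp B$ for $A\lesssim B\lesssim A$.
Below $N$ is a large parameter, and $A\lessapprox B$ means that $A\le C_\epsilon N^\epsilon B$ for every $\epsilon>0$.
For an interval $J$ we let $3J$ be the concentric interval of triple length.
The $\ell^2$ norm of a sequence $c$ is denoted by $\|c\|$.

\subsection{Reduction to the homogeneous potential}\label{sec21}

\begin{lemma}\label{pert}
Suppose Assumption~\ref{ass}, and let $0\le\gamma\le1/2$.
Then \eqref{str} holds for $H$ if and only if it holds for $H_0=-\partial_x^2+|x|^m$.
\end{lemma}

\begin{proof}
The two operators have the same form domain, and $W$ is bounded on it.
By interpolation, $\langle H\rangle^\gamma$ and $\langle H_0\rangle^\gamma$ have the same domain $\mathcal H^\gamma$,
and $W$ is bounded on $\mathcal H^\gamma$.
Both propagators are uniformly bounded there.
Hence Duhamel's formula
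\[
\e^{-\ii tH}u_0=\e^{-\ii tH_0}u_0-\ii\int_0^t\e^{-\ii tH_0}\bigl(\e^{\ii t'H_0}W\e^{-\ii t'H}u_0\bigr)\,\dd t'
\]
and Minkowski's inequality transfer \eqref{str} from $H_0$ to $H$. The converse is symmetric.
\end{proof}

Since $0\le\gamma_m(p)<1/2$, we may and do assume $H=H_0$ from now on.

\subsection{Airy asymptotics and rescaling}\label{sec22}

Let $\lambda_0<\lambda_1<\cdots$ be the eigenvalues of $H$, and $\phi_n$ the normalized eigenfunctions
which are positive near $+\infty$. They satisfy $\phi_n(-x)=(-1)^n\phi_n(x)$.
Define $\zeta\colon[0,\infty)\to\mathbb R$ by
\[
\tfrac23|\zeta(z)|^{3/2}=\Bigl|\int_1^z|r^m-1|^{1/2}\,\dd r\Bigr|,\qquad (z-1)\zeta(z)\ge0.
\]
This function is smooth for $z>0$, and $\inf\zeta'>0$.
Moreover, $(z\partial_z)^k\zeta$ and $(z\partial_z)^k\zeta'$ are bounded near $z=0$ for every $k$.
We quote the Bohr--Sommerfeld rule and Langer's uniform approximation,
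see Titchmarsh~\cite[Chapter~VII]{T} and Olver~\cite[Chapter~11, Theorem~3.1]{O}.

\begin{proposition}[\cite{T,O}]\label{wkb}
Set $\nu_n=\lambda_n^{1/2+1/m}$ and $\kappa=\frac\pi2\bigl(\int_0^1(1-z^m)^{1/2}\dd z\bigr)^{-1}$.
Then $\nu_n=\kappa(n+\frac12)+\mathcal O(n^{-1})$ as $n\to\infty$.
In addition, there exist $\alpha_n\asymp1$ such that uniformly in $z\ge0$
\[
\lambda_n^{1/(2m)}\phi_n(\lambda_n^{1/m}z)
=\alpha_n\nu_n^{1/6}\zeta'(z)^{-1/2}
\Bigl\{\Ai\bigl(\nu_n^{2/3}\zeta(z)\bigr)+\mathcal O\bigl(\nu_n^{-1}\e^{-\frac23\nu_n\zeta(z)_+^{3/2}}\bigr)\Bigr\}.
\]
\end{proposition}

Let $N$ be a large power of $2$, and set
\[
\beta=\tfrac{2m}{m+2}\in(1,2),\quad \Lambda=N^\beta,\quad X=\Lambda^{1/m},\quad T=\Lambda/N=\Lambda^{1/2-1/m}.
\]
Note that
\begin{equation}
T/N^{1/3}=\Lambda^{(m-4)/(3m)},\qquad 1\le T\le N.
\label{TN}
\end{equation}
We label the eigenfunctions by the points $\eta_n=\kappa(n+\frac12)/N$ of
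$\mathcal E=\frac\kappa N(\mathbb Z+\frac12)$.
The rescaled energy and turning point are
\[
E(\eta)=\eta^\beta,\qquad Y(\eta)=E(\eta)^{1/m}.
\]
For $0\le y\le4$ and $\frac12\le\eta\le3$ we put
\[
\psi(y,\eta)=N^{1/6}b(y,\eta)\Ai\bigl(-N^{2/3}\rho(y,\eta)\bigr),
\]
where $b=\eta^{1/6}Y^{-1/2}\zeta'(y/Y)^{-1/2}$ and $\rho=-\eta^{2/3}\zeta(y/Y)$.
Then $b\asymp1$, and all $\eta$-derivatives of $b$ and $\rho$ are bounded.
The functions $\rho$, $Y(\eta)-y$ and $E(\eta)-y^m$ have the same sign and comparable size, and
\begin{equation}
\tfrac23\rho(y,\eta)^{3/2}=\int_y^{Y(\eta)}\bigl(E(\eta)-z^m\bigr)^{1/2}\,\dd z\quad\text{for }y\le Y(\eta).
\label{action}
\end{equation}

\begin{lemma}\label{resc}
Uniformly for $\eta_n\in[1,2)$ one has $\lambda_n=\Lambda E(\eta_n)+\mathcal O(N^{\beta-2})$ and
\[
X^{1/2}\phi_n(Xy)=
\begin{cases}
\alpha_n\psi(y,\eta_n)+\mathcal O(N^{-5/6})&\text{if }0\le y\le4,\\
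\mathcal O(N^{-5/6}\e^{-y})&\text{if }y\ge4.
\end{cases}
\]
\end{lemma}

\begin{proof}
With $\nu_n/N$ in place of $\eta_n$ these are the formulas of Proposition~\ref{wkb}.
Since $\nu_n/N-\eta_n=\mathcal O(N^{-2})$ and $\partial_\eta\psi=\mathcal O(N)$, the replacement is harmless.
\end{proof}

Finally, $TX^2=N$. Hence, if $u(t,x)=X^{-1/2}U(Tt,x/X)$ and $(p,q)$ is admissible, then
\begin{equation}
\|u\|_{L^p([-1,1];L^q)}=N^{-1/p}\|U\|_{L^p([-T,T];L^q)}.
\label{scal}
\end{equation}
We write $s=Tt$ and $y=x/X$, so that $t\Lambda=Ns$.

\section{Estimates over many periods}\label{sec3}

This section contains the proof of Theorem~\ref{main1}.
Throughout it $m>4$, so that $N^{1/3}\le T\le N$ by \eqref{TN}.
In Section~\ref{sec31} we reduce the theorem to a proposition on exponential sums.
Section~\ref{sec32} introduces weights which record the positions of the wave packets,
and Section~\ref{sec33} proves a decoupling inequality with these weights.
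The proposition is then proved in Section~\ref{sec34}.

\subsection{Reduction to exponential sums}\label{sec31}

We fix a large constant $C_0$, on which the implicit constants may depend.

\begin{definition}
Let $N^{-2/3}\le\delta\le1/2$.
Two intervals $I\subset[0,4]$ and $J_0\subset[1,2]$ of length $\delta$ form a \textit{$\delta$-pair} if
\[
C_0^{-1}\delta\le E(\eta)-|y|^m\le C_0\delta\quad\text{for all }(y,\eta)\in3I\times3J_0.
\]
\end{definition}

Given a $\delta$-pair, let $y_0$ be the center of $I$, and set
\[
S(y,E)=\int_{y_0}^y(E-|z|^m)^{1/2}\,\dd z,\qquad \varphi(s,y,\eta)=sE(\eta)+S(y,E(\eta)).
\]
On $3I\times E(3J_0)$ we have for every $k\ge0$
\begin{equation}
|\partial_y\partial_E^kS|\asymp\delta^{1/2-k},\qquad|\partial_E^kS|\lesssim\delta^{3/2-k}.
\label{S}
\end{equation}
The main proposition of the section is the following.

\begin{proposition}\label{prop}
Let $(I,J_0)$ be a $\delta$-pair, and let $|\partial_\eta^ka(y,\eta)|\le\delta^{-k}$ on $I\times3J_0$ for $k\le2$.
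Then
\[
v(s,y)=\sum_{\eta\in\mathcal E\cap J_0}c_\eta a(y,\eta)\e^{\ii N\varphi(s,y,\eta)}
\]
satisfies
\begin{align}
\int_{-T}^T\int_I|v|^6\,\dd y\dd s&\lessapprox\delta N\|c\|^6,
\label{v6}\\
\int_{-T}^T\sup_{y\in I}|v|^4\,\dd s&\lessapprox\delta N^{7/6}T^{1/2}\|c\|^4.
\label{v4}
\end{align}
\end{proposition}

\begin{proof}[Deduction of Theorem~\ref{main1} from Proposition~\ref{prop}]
\textit{Step 1.}\
We claim that it is enough to show, for $U(s,y)=\sum_{\eta\in\mathcal E\cap[1,2)}c_\eta\e^{-\ii NsE(\eta)}\psi(y,\eta)$,
the following bounds on $[-T,T]\times[0,4]$:
\begin{equation}
\|U\|_{L^6_sL^6_y}^6\lessapprox N^{4/3}\|c\|^6,\qquad
\|U\|_{L^4_sL^\infty_y}^4\lessapprox N^{7/6}T^{1/2}\|c\|^4.
\label{U}
\end{equation}
Indeed, let $u_0=\sum_{\eta_n\in[1,2)}c_n\phi_n$. By parity we may restrict to $x\ge0$.
The numbers $\epsilon_n=\lambda_n-\Lambda E(\eta_n)$ are bounded,
so the factors $\e^{-\ii t\epsilon_n}$ are removed by their Taylor series.
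The remainders of Lemma~\ref{resc} sum up to $\mathcal O(\e^{-y}\|c\|)$,
which obeys \eqref{U} because $T\le N$.
Thus \eqref{U} and \eqref{scal} give
\[
\|\e^{-\ii tH}u_0\|_{L^6L^6}\lessapprox N^{1/18}\|u_0\|_{L^2},\qquad
\|\e^{-\ii tH}u_0\|_{L^4L^\infty}\lessapprox N^{1/24}T^{1/8}\|u_0\|_{L^2}.
\]
By \eqref{vert} the two factors are $\Lambda^{\gamma_m(6)}$ and $\Lambda^{\gamma_m(4)}$.
H\"older's inequality and the conservation of the $L^2$ norm extend the bound to all admissible pairs.
Summing over dyadic $N$, we obtain \eqref{str} for $\gamma>\gamma_m(p)$.

\smallskip
\noindent
\textit{Step 2.}\
Let $\delta_0\in[N^{-2/3},2N^{-2/3})$ be a power of $2$, and $M$ a large constant.
Take a smooth dyadic partition of unity
\[
1=\chi_0\Bigl(\frac{E(\eta)-y^m}{M\delta_0}\Bigr)+\sum_{\delta=2\delta_0,4\delta_0,\dots}\chi\Bigl(\frac{E(\eta)-y^m}{M\delta}\Bigr)
\]
with $\chi_0$ and $\chi$ supported in $(-\infty,2]$ and $[\frac12,2]$, respectively.
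It splits $U$ into $U_0$ and $\mathcal O(\log N)$ terms $U_\delta$.

To estimate $U_\delta$, divide $[0,4]$ and $[1,2)$ into intervals $I$ and $J_0$ of length $\delta$.
If $I\times J_0$ meets the support of the cut-off, then $(I,J_0)$ is a $\delta$-pair,
provided that first $M$ and then $C_0$ are chosen large.
Each $I$ and each $J_0$ occurs in $\mathcal O(1)$ such pairs.
Recall that for $z\ge1$
\[
\Ai(-z)=\sum_\pm A_\pm(z)\e^{\pm\frac23\ii z^{3/2}},\qquad|\partial^kA_\pm(z)|\lesssim z^{-1/4-k}.
\]
By \eqref{action}, each pair therefore contributes $\mathcal O(\delta^{-1/4})$ times two sums of the form in Proposition~\ref{prop},
up to complex conjugation and the change $s\mapsto-s$.
Summing over the pairs, we get
\[
\|U_\delta\|_{L^6L^6}^6\lessapprox\delta^{-1/2}N\|c\|^6\le N^{4/3}\|c\|^6,\qquad
\|U_\delta\|_{L^4L^\infty}^4\lessapprox N^{7/6}T^{1/2}\|c\|^4.
\]

\smallskip
\noindent
\textit{Step 3.}\
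For $U_0$ we use intervals of length $\delta_0$.
Each $J_0$ belongs to a $\delta_0$-pair, and for this pair $a=\e^{-\ii NS}$ is,
up to a constant, an allowed amplitude by \eqref{S}.
Hence \eqref{v6} and \eqref{v4} hold with $\delta=\delta_0$ for $\sum_{\eta\in\mathcal E\cap J_0}c_\eta\e^{-\ii NsE(\eta)}$.
This sum does not depend on $y$, so they hold on every interval $I$ of length $\delta_0$.
By the decay of the Airy function, on $I\times3J_0$
\[
|\partial_\eta^k(\chi_0\psi)|\lesssim\delta_0^{-1/4-k}\bigl\langle\dist(I,Y(J_0))/\delta_0\bigr\rangle^{-2}\quad\text{for }k\le2.
\]
We remove this amplitude by a Fourier series in $\eta$, see \eqref{four} below.
The last factor, as a matrix indexed by $I$ and $J_0$, is bounded on $\ell^2$.
Thus $U_0$ satisfies \eqref{U} as well.
\end{proof}

\subsection{Wave packet weights}\label{sec32}

We will often use the following fact.
If $|J|=w$ and $|\partial^ka|\le w^{-k}$ on $3J$ for $k\le k_0$, then a smooth cut-off and a Fourier expansion give
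\begin{equation}
a(\eta)=\sum_{j\in\mathbb Z}a_j\e^{2\pi\ii j\eta/(3w)}\ \ \text{on }J,\qquad|a_j|\lesssim\langle j\rangle^{-k_0}.
\label{four}
\end{equation}
In particular, it suffices to prove Proposition~\ref{prop} for $a=1$.

Fix a $\delta$-pair $(I,J_0)$ and a sequence $c$.
Intervals obtained from $J_0$ by repeated bisection are called \textit{dyadic}.
Let $w_*$ be the dyadic length with $\frac12<(NT)^{1/2}w_*\le1$, and set $\ell=(Nw_*)^{-1}$. Then
\begin{equation}
w_*\le N^{-2/3},\qquad\ell\asymp(T/N)^{1/2},\qquad N^{-1/3}\le\ell\le2,\qquad w_*^{-1}\asymp T/\ell.
\label{ell}
\end{equation}
The dyadic intervals of length $w_*$ are denoted by $\theta$, and their centers by $\eta_\theta$.
The part of $v$ belonging to $\theta$ essentially keeps its shape during the time $T$,
and consists of packets of length $\ell$ in the angle variable $\partial_\eta\varphi$.

For a sequence $c'$ and a dyadic interval $J$ with $|J|\ge w_*$ we set
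\[
v_J[c']=\sum_{\eta\in\mathcal E\cap J}c'_\eta\e^{\ii N\varphi(s,y,\eta)},\qquad
P_\theta[c'](\vartheta)=\sum_{\eta\in\mathcal E\cap\theta}c'_\eta\e^{\ii N\eta\vartheta}.
\]
To the fixed sequence $c$ we attach the masses $m_J=\sum_{\eta\in\mathcal E\cap J}|c_\eta|^2$ and the weights
\[
G_\theta(\vartheta)=\sup_{r\in\mathbb R}\frac{|P_\theta[c](\vartheta+r)|^2}{(1+|r|/\ell)^2},\qquad
g_J(s,y)=\sum_{\theta\subset J}G_\theta\bigl(\partial_\eta\varphi(s,y,\eta_\theta)\bigr).
\]
Intervals with $m_J=0$ are omitted from all sums.
We call $c'$ \textit{subordinate} if $|P_\theta[c']|^2\le G_\theta$ for all $\theta$.
Of course $c$ itself is subordinate.
For $0\le\sigma\le1$ let
\[
\Omega_\sigma=\bigl\{(s,y);\ |s|\le(1+\sigma)T,\ \dist(y,I)\le\sigma\delta\bigr\}.
\]

\begin{lemma}\label{weights}
\begin{enumerate}
\item
The function $G_\theta$ has period $L_0=2\pi/\kappa$, and
\[
G_\theta(\vartheta+r)\le(1+|r|/\ell)^2G_\theta(\vartheta),\quad
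\int_0^{L_0}G_\theta\lesssim m_\theta,\quad
\ell^2m_\theta\lesssim G_\theta\lesssim\ell^{-1}m_\theta.
\]
\item
Let $c'$ be subordinate and supported in $J$, and let $|\partial^ka|\le Aw_*^{-k}$ on $3J$ for $k\le3$.
Then $ac'/(CA)$ is subordinate, for a constant $C$.
\item
If $c'$ is subordinate, then $|v_\theta[c']|^2\lesssim g_\theta$ on $\Omega_1$.
Moreover, $\int_{-2T}^{2T}g_\theta\,\dd s\lesssim Tm_\theta$ for every $y\in3I$.
\end{enumerate}
\end{lemma}

\begin{proof}
\textit{1.}\
The function $|P_\theta[c]|^2$ has period $L_0$ and mean $m_\theta$,
and $P_\theta[c]$ has $\mathcal O(1/\ell)$ terms.
This gives everything except the integral bound.
The frequencies of $P_\theta[c]$ lie in an interval of length $1/\ell$,
so $P_\theta[c]$ is reproduced by convolution with a modulated Schwartz function of width $\ell$.
Therefore $|P_\theta[c]|^2\lesssim|P_\theta[c]|^2*k_\ell$ with $k_\ell(r)=\ell^{-1}(1+|r|/\ell)^{-2}$.
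It follows that $G_\theta\lesssim|P_\theta[c]|^2*k_\ell$, which we integrate.

\smallskip
\noindent
\textit{2.}\
Apply \eqref{four} on each $\theta\subset J$.
The $j$-th term translates $P_\theta[c']$ by $2\pi j\ell/3$.
Hence $|P_\theta[ac']|\lesssim A\sum_j\langle j\rangle^{-2}G_\theta^{1/2}$.

\smallskip
\noindent
\textit{3.}\
For $k\ge2$ we have on $\Omega_1$, by \eqref{S} and $\delta^{-1/2}\le N^{1/3}\le T$,
\[
Nw_*^k|\partial_\eta^k\varphi|\lesssim Nw_*^2(T+\delta^{-1/2})\lesssim1.
\]
Thus we can linearize $\varphi$ at $\eta_\theta$, and treat the remainder as a multiplier by the assertion 2.
The last bound holds since $\partial_s\partial_\eta\varphi=E'(\eta)\asymp1$ is independent of $s$.
\end{proof}

By the first inequality of the assertion 1, $g_\theta$ is constant up to a bounded factor on any set
where $\partial_\eta\varphi(s,y,\eta_\theta)$ varies by $\mathcal O(\ell)$ modulo $L_0$.
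We then say that $g_\theta$ is \textit{essentially constant} there.
By \eqref{S} this is so on $y$-intervals of length $\ell\delta^{1/2}$. Consequently,
\begin{equation}
\sup_{y\in I}g_\theta g_{\theta'}\lesssim\frac\Gamma\delta\int_Ig_\theta g_{\theta'}\,\dd y,\qquad
\Gamma:=\max\{1,\delta^{1/2}/\ell\}.
\label{supg}
\end{equation}
The next lemma says that packets of different energies drift apart.

\begin{lemma}\label{bil}
Let $J_1,J_2$ be dyadic intervals of length $w\ge w_*$ with $\dist(J_1,J_2)\asymp w$. Then
\[
\int_{-T}^T\sup_{y\in I}g_{J_1}g_{J_2}\,\dd s\lesssim\Gamma(T+w^{-1})m_{J_1}m_{J_2}.
\]
\end{lemma}

\begin{proof}
Let $\theta\subset J_1$ and $\theta'\subset J_2$, and put $r=\partial_\eta\varphi(s,y,\eta_\theta)$.
Since $\partial_\eta\varphi=E'(\eta)(s+\partial_ES)$, we can write
\[
\partial_\eta\varphi(s,y,\eta_{\theta'})=(1+\alpha)r+h(y),
\]
where $1+\alpha=E'(\eta_{\theta'})/E'(\eta_\theta)$ and
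\[
h(y)=E'(\eta_{\theta'})\bigl\{\partial_ES(y,E(\eta_{\theta'}))-\partial_ES(y,E(\eta_\theta))\bigr\}.
\]
We have $|\alpha|\asymp w$ since $E''\asymp1$, and $|h'|\asymp w\delta^{-3/2}$ by \eqref{S}.
So $B=h(I)$ is an interval of length $\asymp w\delta^{-1/2}\lesssim1$.
Taking $(r,h)$ as new variables and using the periodicity of $G_\theta$ and $G_{\theta'}$, we get
\[
\iint_{\Omega_0}g_\theta g_{\theta'}
\lesssim\frac{\delta^{3/2}}w\int_0^{L_0}G_\theta(r)\sum_{|k|\lesssim T}\int_{B+\alpha L_0k}G_{\theta'}\bigl((1+\alpha)r+h\bigr)\,\dd h\dd r.
\]
The intervals $B+\alpha L_0k$ have overlap $\mathcal O(\delta^{-1/2})$, and lie in an interval of length $\mathcal O(wT+1)$.
Hence the right-hand side is $\mathcal O(\delta(T+w^{-1})m_\theta m_{\theta'})$.
Now use \eqref{supg}, and sum over $\theta$ and $\theta'$.
\end{proof}

\subsection{Weighted decoupling}\label{sec33}

\subsubsection{Perturbed parabola}

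For $R\ge2$ and a large $M$ let
\[
Q=[-R^2,R^2]^2,\quad Q^*=[-R^3,R^3]^2,\quad\omega(z)=(1+|z|/R^2)^{-M}.
\]
Let $\Xi\subset[-1,1]$ be a finite set, divided into subsets $\Xi_i$ by disjoint intervals of lengths $\asymp1/R$.
The decoupling theorem for the parabola has the following form, see also \cite{BD2} for the weights.
Intervals of unequal length are handled by splitting them into $\mathcal O(1)$ subfamilies.

\begin{theorem}[\cite{BD}]\label{dec}
Let $F_i(z)=\sum_{\xi\in\Xi_i}d_\xi\e^{\ii(z_1\xi+z_2\xi^2)}$ with $d_\xi\in\mathbb C$. Then for any $\epsilon>0$
\[
\int\Bigl|\sum_iF_i\Bigr|^6\omega\le C_{\epsilon,M}R^\epsilon\Bigl(\sum_i\Bigl(\int|F_i|^6\omega\Bigr)^{1/3}\Bigr)^3.
\]
\end{theorem}

We combine it with H\"older's inequality in the form
\begin{equation}
\Bigl(\sum_ix_i\Bigr)^3\le\Bigl(\sum_ig_i\Bigr)^2\sum_ix_i^3g_i^{-2}\quad\text{for }x_i\ge0,\ g_i>0.
\label{hol}
\end{equation}

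\begin{lemma}\label{pdec}
Let $e(z,\xi)$ be real-valued and measurable on $Q^*\times\mathbb R$, with $|\partial_\xi^ke|\le C_k$ for all $k\ge0$. Set
\[
f_i^{(j)}(z)=\sum_{\xi\in\Xi_i}\e^{\ii j\xi}d_\xi\,\e^{\ii(z_1\xi+z_2\xi^2+e(z,\xi))},\qquad f=\sum_if_i^{(0)}.
\]
Then for any $\epsilon>0$ and any numbers $g_i>0$
\[
\int_Q|f|^6\lesssim R^\epsilon\Bigl(\sum_ig_i\Bigr)^2\sum_i\sum_{j\in\mathbb Z}\langle j\rangle^{-100}g_i^{-2}\int_{Q^*}|f_i^{(j)}|^6\omega
+R^{6+\epsilon-M}\|d\|_{\ell^1}^6.
\]
\end{lemma}

\begin{proof}
For $|\xi|\le1$ we can expand $\e^{\pm\ii e(z,\xi)}=\sum_ja_j^\pm(z)\e^{\ii j\xi}$,
with coefficients decaying rapidly in $j$, uniformly in $z\in Q^*$.
The expansion with the upper sign gives
\[
|f(z)|\lesssim\sum_j\langle j\rangle^{-M}\Bigl|\sum_iF_i(z_1+j,z_2)\Bigr|,
\]
so that $\int_Q|f|^6\lesssim\int|\sum_iF_i|^6\omega$.
We apply Theorem~\ref{dec}.
The part of $\int|F_i|^6\omega$ outside $Q^*$ is $\mathcal O(R^{6-M}\|d\|_{\ell^1(\Xi_i)}^6)$.
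Inside $Q^*$ the expansion with the lower sign gives $|F_i|^6\lesssim\sum_j\langle j\rangle^{-100}|f_i^{(j)}|^6$.
We conclude by \eqref{hol}.
\end{proof}

\subsubsection{Iteration}

\begin{lemma}\label{wdec}
For any dyadic interval $J$ with $|J|\ge w_*$ and any subordinate $c'$
\[
\iint_{\Omega_0}|v_J[c']|^6g_J^{-2}\,\dd y\dd s\lessapprox T\delta m_J.
\]
\end{lemma}

\begin{proof}
Fix a small $\epsilon>0$, and let $R\in[N^\epsilon,2N^\epsilon)$ be a power of $2$. Set
\[
A(J,\sigma)=\sup\Bigl\{\iint_{\Omega_\sigma}|v_J[c']|^6g_J^{-2};\ c'\text{ is subordinate}\Bigr\}.
\]
Let $w=|J|$, and divide $J$ into dyadic intervals $J_i$ of length $\max\{w/R,w_*\}$.
The Cauchy--Schwarz inequality and \eqref{hol} give
\begin{equation}
A(J,\sigma)\le R^3\sum_iA(J_i,\sigma).
\label{triv}
\end{equation}
We call $w$ \textit{good} if
\[
R^4w_*\le w\le R^{-4}\delta\quad\text{and}\quad w\notin(N^{-1/2},R^2N^{-1/2}).
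\]
In Steps 1--3 we prove for good $w$ and $\sigma\le1/2$ that
\begin{equation}
A(J,\sigma)\le C_\epsilon R^\epsilon\sum_iA(J_i,\sigma+C/R)+C_\epsilon N^{-10}m_J.
\label{step}
\end{equation}
Note that for good $w$
\begin{equation}
R^3/(Nw)\le\ell/R.
\label{good}
\end{equation}
Fix $\eta^0\in\mathcal E\cap J$, let $E^0=E(\eta^0)$ and $\tilde w=10w$,
and use $\xi=(E(\eta)-E^0)/\tilde w$ as a variable on $3J$. Then $|\xi|\le1$.
The error terms $e$ below are extended from $J$ to all $\xi\in\mathbb R$ by a smooth cut-off.

\smallskip
\noindent
\textit{Step 1.}\
Suppose $w\ge R^2N^{-1/2}$. In this case the curvature comes from $y$. Introduce the coordinates
\[
Z_1=N\tilde w\bigl(s+\partial_ES(y,E^0)\bigr),\qquad Z_2=\tfrac12N\tilde w^2\partial_E^2S(y,E^0).
\]
By \eqref{S} we have $|\partial_yZ_2|\asymp Nw^2\delta^{-3/2}$.
So $Z$ is injective on $\Omega_1$, and its Jacobian is constant up to a bounded factor.
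Taylor's formula gives
\[
N\varphi(s,y,\eta)=N\varphi(s,y,\eta^0)+Z_1\xi+Z_2\xi^2+\mathcal R(y,\xi),\qquad
|\partial_y\partial_\xi^k\mathcal R|\lesssim Nw^3\delta^{-5/2}.
\]
Cover $Z(\Omega_\sigma)$ by squares $Z^0+Q$ with $R^2$-separated centers $Z^0=Z(s^0,y^0)$, where $(s^0,y^0)\in\Omega_\sigma$.
On $Z^0+Q^*$ we have, using \eqref{good},
\[
|y-y^0|\lesssim\frac{R^3\delta^{3/2}}{Nw^2}\le\frac{\delta^{3/2}}R,\qquad
|s-s^0|\lesssim\frac{R^3}{Nw}+\frac{|y-y^0|}{\delta^{1/2}}\lesssim\frac1R.
\]
Hence this square lies in $Z(\Omega_{\sigma+C/R})$.
On it $e=\mathcal R(y,\xi)-\mathcal R(y^0,\xi)$ and all its $\xi$-derivatives are $\mathcal O(R^3w/\delta)=\mathcal O(1)$.
With $z=Z-Z^0$ we obtain
\begin{equation}
|v_J[c']|=\Bigl|\sum_{\eta\in\mathcal E\cap J}c'_\eta\e^{\ii N\varphi(s^0,y^0,\eta)}\,\e^{\ii(z_1\xi+z_2\xi^2+e(z,\xi))}\Bigr|,
\label{form}
\end{equation}
and likewise for each $J_i$.
Finally, $N\tilde w\,\partial_\eta\varphi/E'(\eta)=Z_1+2Z_2\xi+\partial_\xi\mathcal R$ varies by $\mathcal O(R^3)$ on $Z^0+Q^*$.
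By \eqref{good} all $g_\theta$ with $\theta\subset J$ are essentially constant there.

\smallskip
\noindent
\textit{Step 2.}\
Suppose $w\le N^{-1/2}$. Now we fix $y=y^0$, and take the curvature from the number of completed periods.
Let $\tau=L_0/E'(\eta^0)$. For $\eta\in\mathcal E$ we have $N\tau E'(\eta^0)(\eta-\eta^0)\in2\pi\mathbb Z$.
Since $E''\asymp1$, it follows for $\eta\in\mathcal E\cap J$ that
\begin{equation}
N\tau(E(\eta)-E^0)\equiv\mu\bigl(\xi^2+wr(\xi)\bigr)\pmod{2\pi},
\label{mod}
\end{equation}
where $\mu\asymp Nw^2\le1$ is a constant, and $r$ is bounded along with all its derivatives.
For $Z\in\mathbb R^2$ put
\[
s(Z)=\frac{Z_1}{N\tilde w}+\tau\Bigl\lfloor\frac{Z_2}\mu\Bigr\rfloor.
\]
This map sends Lebesgue measure on the strip $0\le Z_1<N\tilde w\tau$ to $N\tilde w\mu\,\dd s$.
It sends Lebesgue measure on the concentric strip of triple width to three times as much.
Cover the part of the first strip where $|s(Z)|\le(1+\sigma)T$ by squares $Z^0+Q$ with $R^2$-separated centers in that part.
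By \eqref{good} the squares $Z^0+Q^*$ lie in the wider strip.
On such a square, with $z=Z-Z^0$ and $s^0=s(Z^0)$,
\[
s(Z)-s^0=\frac{z_1}{N\tilde w}+\tau k,\qquad k\in\mathbb Z,\quad|\mu k-z_2|\le\mu,\quad|k|\lesssim\frac{R^3}{Nw^2}.
\]
As $w\ge R^4w_*$, we have $|s(Z)-s^0|\lesssim T/R$.
By \eqref{mod} the formula \eqref{form} holds again, now with
\[
e(z,\xi)=(\mu k-z_2)\xi^2+\mu kwr(\xi).
\]
This function and all its $\xi$-derivatives are $\mathcal O(1+R^3w)=\mathcal O(1)$.
Moreover, for $\eta\in J$ the increment $E'(\eta)(s(Z)-s^0)$ of $\partial_\eta\varphi$ is congruent modulo $L_0$ to
\[
\frac{E'(\eta)z_1}{N\tilde w}+\tau k\bigl(E'(\eta)-E'(\eta^0)\bigr)=\mathcal O\Bigl(\frac{R^3}{Nw}\Bigr).
\]
So again all $g_\theta$ with $\theta\subset J$ are essentially constant on $Z^0+Q^*$.

\smallskip
\noindent
\textit{Step 3.}\
In either case we apply Lemma~\ref{pdec} on each square, with $g_i=g_{J_i}(s^0,y^0)$.
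Apart from the error term we get
\[
\int_{Z^0+Q}\frac{|v_J[c']|^6}{g_J^2}\,\dd Z
\lesssim R^\epsilon\sum_{i,j}\langle j\rangle^{-100}\int_{Z^0+Q^*}\frac{|v_{J_i}[\e^{\ii j\xi}c']|^6}{g_{J_i}^2}\,\omega(Z-Z^0)\,\dd Z.
\]
By Lemma~\ref{weights} the sequence $\e^{\ii j\xi}c'/(C\langle j\rangle^3)$, restricted to $J$, is subordinate.
We sum over the squares, use $\sum_{Z^0}\omega(Z-Z^0)\lesssim1$, and return to the variables $(s,y)$.
In the case of Step 2 we also integrate in $y$.
This yields the first term of \eqref{step}.
As for the errors, Lemma~\ref{weights} gives $\|c'\|_{\ell^1(J)}^6g_J^{-2}\le N^Cm_J$.
The number of squares and the Jacobian factors are also bounded by fixed powers of $N$.
Thus \eqref{step} follows if $M$ is large in terms of $\epsilon$.

\smallskip
\noindent
\textit{Step 4.}\
We iterate until the length $w_*$ is reached, using \eqref{step} for good lengths and \eqref{triv} for the others.
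There are at most $1/\epsilon+2$ steps, and at most $12$ of them use \eqref{triv}.
For large $N$ the parameter $\sigma$ stays below $1/2$. Hence
\[
A(J,0)\le C_\epsilon R^{40}\Bigl(\sum_{\theta\subset J}A(\theta,1)+N^{-10}m_J\Bigr).
\]
By the assertion 3 of Lemma~\ref{weights} we have $A(\theta,1)\lesssim T\delta m_\theta$.
As $\epsilon$ is arbitrary, the lemma is proved.
\end{proof}

We also need a version with a supremum in $y$. Set
\[
D=N\delta^{3/2}\ge1.
\]

\begin{lemma}\label{sup}
For any dyadic interval $J$ of length $w\ge w_*$
\[
\int_{-T}^T\sup_{y\in I}|v_J[c]|^6g_J^{-2}\,\dd s\lessapprox T\max\{1,Dw/\delta\}m_J.
\]
\end{lemma}

\begin{proof}
Divide $I$ into intervals $I'$ of length $\asymp l:=\min\{\delta,\delta^{1/2}/(Nw)\}$.
Since $l\le\ell\delta^{1/2}$, the weight $g_J$ is essentially constant on each $I'$.
Fix $\eta^0\in J$, and let $\tilde v=\e^{-\ii N\varphi(s,y,\eta^0)}v_J[c]$. Then
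\[
\sup_{I'}|\tilde v|^6\lesssim l^{-1}\int_{I'}\bigl(|\tilde v|^6+|l\partial_y\tilde v|^6\bigr)\,\dd y.
\]
The operator $l\partial_y$ multiplies the coefficients by
\[
a(y,\eta)=\ii lN\bigl(\partial_yS(y,E(\eta))-\partial_yS(y,E(\eta^0))\bigr),
\]
and $|\partial_\eta^ka|\lesssim w^{-k}$ on $I\times3J$ for all $k$ by \eqref{S}.
We expand $a$ by \eqref{four}.
By Lemma~\ref{weights} the $j$-th modulation of $c$ is $\mathcal O(\langle j\rangle^3)$ times a subordinate sequence.
Thus Lemma~\ref{wdec} bounds the integral in question by $C_\epsilon N^\epsilon l^{-1}T\delta m_J$,
and $\delta/l=\max\{1,Dw/\delta\}$.
\end{proof}

\subsection{Proof of the main proposition}\label{sec34}

\begin{proof}[Proof of Proposition~\ref{prop}]
We may let $a=1$, and we write $v_J=v_J[c]$.
Since $g_{J_0}\lesssim\ell^{-1}\|c\|^2$, Lemma~\ref{wdec} and \eqref{ell} give
\[
\iint_{\Omega_0}|v_{J_0}|^6\lessapprox\ell^{-2}T\delta\|c\|^6\asymp N\delta\|c\|^6.
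\]
This is \eqref{v6}. In view of \eqref{ell}, the estimate \eqref{v4} reads
\begin{equation}
\int_{-T}^T\sup_{y\in I}|v_{J_0}|^4\,\dd s\lessapprox D^{2/3}(T/\ell)\|c\|^4.
\label{goal}
\end{equation}
We prove it in three steps. From \eqref{ell} we record
\begin{equation}
\Gamma\lesssim\ell^{-1},\qquad\Gamma\le D^{1/3},\qquad\delta^{-1}\le D^{-2/3}w_*^{-1}.
\label{rec}
\end{equation}

\smallskip
\noindent
\textit{Step 1.}\
Let $K$ be a large fixed power of $2$, and divide a dyadic interval $J$ into at most $K$ equal dyadic intervals $J_i$.
Separating the largest term and its two neighbors from the others, we have pointwise
\[
|v_J|\le3\max_i|v_{J_i}|+K\max_{|i-i'|\ge2}\min\{|v_{J_i}|,|v_{J_{i'}}|\}.
\]
Iteration from $J_0$ down to the length $w_*$ gives
\[
|v_{J_0}|\le C_KN^{\log3/\log K}\Bigl(\max_\theta|v_\theta|+\max_{(J_1,J_2)}\min\{|v_{J_1}|,|v_{J_2}|\}\Bigr).
\]
Here $(J_1,J_2)$ runs over the pairs of dyadic intervals of a common length $w\ge w_*$ with $w\le\dist(J_1,J_2)\le Kw$.
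There are $\mathcal O(\log N)$ lengths, and each interval occurs in $\mathcal O(K)$ pairs.
As $K$ is arbitrary, it suffices to prove \eqref{goal} for each single term,
with $\|c\|^4$ replaced by $m_\theta^2$ or $(m_{J_1}+m_{J_2})^2$, respectively.

\smallskip
\noindent
\textit{Step 2.}\
For a single $\theta$ we have, by Lemma~\ref{weights}, \eqref{supg} and \eqref{rec},
\[
\int_{-T}^T\sup_{y\in I}|v_\theta|^4\,\dd s\lesssim\frac\Gamma\delta\iint_{\Omega_0}g_\theta^2
\lesssim D^{1/3}(T/\ell)m_\theta^2.
\]

\smallskip
\noindent
\textit{Step 3.}\
For a pair $(J_1,J_2)$ let $\bar m=m_{J_1}+m_{J_2}$.
At each point we use the interval with the smaller weight. Since $g_{J_i}\lesssim\bar m/\ell$, this gives
\[
\min_{i=1,2}|v_{J_i}|^4\lesssim\Bigl(\sum_{i=1,2}\frac{|v_{J_i}|^6}{g_{J_i}^2}\Bigr)^{2/3}
\Bigl(\frac{\bar m}\ell\Bigr)^{2/3}(g_{J_1}g_{J_2})^{1/3}.
\]
By H\"older's inequality in $s$ and Lemmas~\ref{sup} and \ref{bil},
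\[
\Bigl(\int_{-T}^T\sup_{y\in I}\min_{i=1,2}|v_{J_i}|^4\,\dd s\Bigr)^3
\lessapprox(T/\ell)^2\max\{1,Dw/\delta\}^2\,\Gamma(T+w^{-1})\,\bar m^6.
\]
Now \eqref{rec}, \eqref{ell} and $w_*\le w\le\delta$ imply
\begin{align*}
\max\{1,Dw/\delta\}^2\,\Gamma T&\lesssim D^2T/\ell,\\
\max\{1,Dw/\delta\}^2\,\Gamma w^{-1}&\le D^{1/3}\max\{w_*^{-1},D^2\delta^{-1}\}\le D^{5/3}w_*^{-1}\lesssim D^2T/\ell.
\end{align*}
Hence the cube above is $\lessapprox D^2(T/\ell)^3\bar m^6$. This proves \eqref{goal}, and with it the proposition.
\end{proof}

\section{Focusing at a turning point}\label{sec4}

It remains to prove Theorem~\ref{main2}.
We add $K\lesssim N^{1/3}$ consecutive eigenfunctions.
Their Airy peaks overlap, and their phases line up once in each period, for about $N/K^2$ periods.
The two branches of $\gamma_m$ correspond to two choices of $K$.

\subsection{Sums of consecutive eigenfunctions}

\begin{lemma}\label{low}
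Let $m>2$. There exists $\sigma>0$ such that the following holds for all large $N$.
Let $n$ be the first index with $\eta_n\ge1$, and let $K\in\mathbb N$ and $T_0\in[1,T]$ satisfy
\[
K\le\sigma N^{1/3},\qquad T_0K^2\le\sigma^2N.
\]
Then $u_0=K^{-1/2}\sum_{k=0}^{K-1}\phi_{n+k}$ satisfies for every admissible $(p,q)$
\[
\|\e^{-\ii tH}u_0\|_{L^p([-1,1];L^q)}\gtrsim T_0^{1/p}(K/N^{1/3})^{1/2-1/p}.
\]
\end{lemma}

\begin{proof}
Let $|y-Y(\eta_n)|\le\sigma N^{-2/3}$. Then $N^{2/3}\rho(y,\eta_{n+k})=\mathcal O(\sigma)$ for $0\le k<K$.
Since $\Ai(0)>0$, Lemma~\ref{resc} shows for small $\sigma$ that
\[
X^{1/2}\phi_{n+k}(Xy)\gtrsim N^{1/6}.
\]
The same lemma gives for $0\le s=Tt\le T_0$
\[
t(\lambda_{n+k}-\lambda_n)=\kappa E'(\eta_n)sk+\mathcal O(T_0K^2/N)+\mathcal O(N^{\beta-2}).
\]
If $\dist(\kappa E'(\eta_n)s,2\pi\mathbb Z)\le\sigma/K$, all these phases are $\mathcal O(\sigma)$ modulo $2\pi$.
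Such $s$ fill a subset of $[0,T_0]$ of measure $\gtrsim T_0/K$.
For these $s$ and $y$, and for small $\sigma$, we have $X^{1/2}|\e^{-\ii tH}u_0(Xy)|\gtrsim K^{1/2}N^{1/6}$.
By \eqref{scal} the norm in question is therefore at least a constant multiple of
\[
N^{-1/p}K^{1/2}N^{1/6}N^{-2/(3q)}(T_0/K)^{1/p}.
\]
Substituting $1/q=1/2-2/p$, we obtain the assertion.
\end{proof}

\subsection{Proof of the second main result}

\begin{proof}[Proof of Theorem~\ref{main2}]
The data of Lemma~\ref{low} satisfy $\|\langle H\rangle^\gamma u_0\|_{L^2}\asymp\Lambda^\gamma$.
So it suffices to choose $K$ and $T_0$ for which the lower bound is $\gtrsim\Lambda^{\gamma_m(p)}$.

First take $K=\lfloor\sigma N^{1/3}\rfloor$ and $T_0=\min\{T,N^{1/3}\}$.
The lower bound is then $\asymp\min\{T,N^{1/3}\}^{1/p}$.
By \eqref{TN} this equals $\Lambda^{\gamma_m(p)}$ if $m\le4$, and also if $m>4$ and $p\ge6$.

If $m>4$ and $4\le p\le6$, take $K=\lfloor\sigma(N/T)^{1/2}\rfloor$ and $T_0=T$.
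The lower bound is then comparable to
\[
T^{1/p}(N^{1/3}/T)^{(p-2)/(4p)}=\Lambda^{\gamma_m(p)},
\]
again by \eqref{TN}. Letting $N\to\infty$ finishes the proof.
\end{proof}

\begin{remark}\label{tensor}
Let $2<m\le4$, and consider $-\Delta+|x_1|^m+\dots+|x_d|^m$ on $\mathbb R^d$ with $d\ge2$.
If $2\le p,q\le\infty$ and $2/p+d/q=d/2$, then $(dp,q)$ is admissible on the line.
For the solution $u$ given by the first choice above we get
\[
\|u^{\otimes d}\|_{L^pL^q}=\|u\|_{L^{dp}L^q}^d\gtrsim T^{1/p}.
\]
Hence the $d$-dimensional analogue of \eqref{str} fails for $\gamma<\frac1p(\frac12-\frac1m)$.
\end{remark}

\end{document}
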